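\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{parag}[theorem]{}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\pol}[1]{\kk[s]_{\le #1}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[\'Etale images of the affine plane]{Rational surfaces are \'etale images\\ of the affine plane}
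\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective surface over an algebraically closed field of characteristic zero. We prove that $X$ is rational if and only if there is a surjective \'etale morphism $\Aff^2\to X$. Forstneri\v{c} asked whether every Oka manifold of dimension $n$ is the image of a locally biholomorphic map from $\CC^n$; our theorem answers this for all compact algebraically subelliptic surfaces. We also obtain surjective \'etale morphisms from affine spaces onto Grassmannians, flag varieties of $\GL_d$, Bott towers and their iterated point blow-ups, in all dimensions at least two.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this article is the class of varieties that can be covered by a single affine space without any ramification. The motivation comes from complex analysis, but the proofs are algebraic, and they are valid over any algebraically closed field $\kk$ of characteristic zero.

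Forn{\ae}ss and Stout \cite{FS} showed that every connected complex manifold is the image of a polydisc under a finitely sheeted locally biholomorphic map. When the polydisc is replaced by $\CC^n$, the natural targets are the Oka manifolds. Forstneri\v{c} \cite[Thm~1.1]{Fo} proved that a connected Oka manifold $X$ of dimension $n$ admits a holomorphic map $\CC^n\to X$ such that each point of $X$ has \emph{some} unramified preimage. If $X$ is a compact algebraically subelliptic manifold, for instance a smooth projective rational surface, the map can be taken algebraic \cite[Thm~1.6]{Fo}. In the introduction of \cite{Fo} he asks whether ramification can be avoided altogether: \emph{is every Oka manifold of dimension $n$ the image of a locally biholomorphic map from $\CC^n$?}

Later work has enlarged the class of targets. Arzhantsev \cite{Ar} showed that nondegenerate toric varieties and varieties covered by affine spaces are images of affine spaces. Kusakabe \cite{Ku} showed that a smooth subelliptic variety of dimension $n$ is the image of the smooth locus of a morphism from $\Aff^{n+1}$. A quasi-finite flat surjection $\Aff^n\to\PP^n$ is written down in \cite{dJ}. None of these results provides an \'etale morphism.

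There are two reasons to expect rigidity in the algebraic setting. First, $\PP^1$ is not an \'etale image of $\Aff^1$. Indeed, an \'etale morphism $\Aff^1\to\PP^1$ extends to a covering with at most one ramification point, so it has degree one by the Riemann--Hurwitz formula. Second, a surjective \'etale morphism from $\Aff^2$ onto a projective surface cannot be injective, whereas the plane Jacobian conjecture predicts that all \'etale morphisms $\Aff^2\to\Aff^2$ are injective. Some affine surfaces close to $\Aff^2$ are known to have non-proper \'etale endomorphisms \cite{DP}. We show that for projective surfaces the only obstruction is the obvious birational one.

\begin{introtheorem}\label{A}
For a smooth projective surface $X$ over $\kk$, the following are equivalent.
\begin{enumerate}
\item $X$ is rational.
\item There exists a surjective \'etale morphism $\Aff^2\to X$.
\item For every $m\ge1$, there exists an \'etale morphism $\Aff^2\to X$ all of whose fibers have at least $m$ points.
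\end{enumerate}
\end{introtheorem}

This settles the algebraic form of Forstneri\v{c}'s question for compact surfaces:

\begin{introcorollary}\label{B}
Every compact algebraically subelliptic complex surface is the image of a finitely sheeted, locally biholomorphic, algebraic map from $\CC^2$.
\end{introcorollary}

Condition (c) is the one that lends itself to induction. Let $\Ecal$ be the class of smooth varieties $X$, of any dimension $n\ge2$, such that for every $m\ge 1$ there is an \'etale morphism $\Aff^n\to X$ all of whose fibers have at least $m$ points.

\begin{introtheorem}\label{C}
\begin{enumerate}
\item Every Grassmannian of dimension at least $2$ belongs to $\Ecal$.
\item If $X,Y\in\Ecal$ then $X\times Y\in\Ecal$.
\item If $X\in\Ecal$ and $p\in X$ then $\Bl_pX\in\Ecal$.
\item If $X\in\Ecal$ then every Grassmann bundle of a vector bundle on $X$ belongs to $\Ecal$. This includes projective bundles with fiber $\PP^1$.
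\end{enumerate}
In particular, $\Ecal$ contains the partial and complete flag varieties of $\GL_d$ for $d\ge3$, the Bott towers of dimension at least $2$, and all their iterated point blow-ups.
\end{introtheorem}

We do not answer the question for arbitrary Oka manifolds, nor for arbitrary projective rational varieties of dimension at least $3$. Note also that Thm~\ref{A} cannot be extended to a surface as simple as $\Aff^2\setminus\{0\}$ without disproving the plane Jacobian conjecture.

\medskip
\noindent\textbf{Strategy and organization of the text.}
We sweep out $X$ by a family of curves (or hypersurfaces) parametrized by $\Aff^1$. The total space of the family maps to $X$, and the map is ramified where a curve meets the infinitely near one. If each curve is a $\PP^1$ and all these intersections are concentrated at one of its points, then deleting that point from each curve leaves an affine plane that is \'etale over $X$. The two tasks are to achieve this concentration, and to keep enough sheets over every point of $X$.

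Sec.~\ref{S1} collects facts about polynomials in one variable. Sec.~\ref{S2} treats Grassmannians, where no concentration is needed. For Hirzebruch surfaces, concentration means that a certain Wronskian is a power of a linear form. We solve this equation in Sec.~\ref{S3} for $\FF_e$ with $e\ge1$, and in Sec.~\ref{S4} for $\PP^1\times\PP^1$. Sec.~\ref{S5} shows that blowing up a point costs a number of sheets that is bounded in terms of the dimension alone. The theorems are assembled in Sec.~\ref{S6}.

\medskip
Several ingredients are borrowed. Forgetting a marked simple root of a polynomial is the mechanism by which Alp\"oge's three-dimensional counterexample to the Jacobian conjecture has been explained \cite{Al,Ta}; for projective spaces, Sec.~\ref{S2} is only a variant of it. That neighboring osculating curves meet only at the point of osculation is the classical idea behind the Tait--Kneser theorem \cite{GTT}. The formulas of Sec.~\ref{S4} are a polynomial version of the passage from null curves in $\CC^3$ to null curves in $\mathrm{SL}_2(\CC)$ used in \cite{MUY}. The affine chart in Sec.~\ref{S5} is a standard affine modification \cite{KZ}. To our knowledge, the \'etale surjections onto Hirzebruch surfaces, the control of sheets under blow-up, and Thm~\ref{A} itself are new.

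\section{Preliminaries: simple roots and Wronskians}\label{S1}

\begin{parag}
Varieties are irreducible and separated, and points are closed points. For a quasi-finite morphism $\Phi:Z\to X$ we set
\[
\mu(\Phi)=\min_{x\in X}|\Phi^{-1}(x)| .
\]
The space of polynomials in $s$ of degree at most $\delta$ is denoted $\pol\delta$. A prime always denotes $\partial/\partial s$, and
\[
W(A,B)=AB'-A'B=A^2\,(B/A)'.
\]
A property holds for a \emph{general} point of a variety if it holds on a dense open subset. All exceptional sets considered below are constructible, by Chevalley's theorem.
\end{parag}

\begin{lemma}\label{general}
Let $\Pcal$ and $Y$ be varieties and let $B\subseteq\Pcal\times Y$ be constructible. If each slice $B_y\subseteq\Pcal$ has codimension greater than $\dim Y$, then a general point of $\Pcal$ lies in no $B_y$.
\end{lemma}

\begin{proof}
We have $\dim B<\dim\Pcal$, so the projection $B\to\Pcal$ is not dominant.
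\end{proof}

\begin{parag}\label{marked}
Let $X$ be a smooth variety, $L$ a line bundle on $X$, and $f\in H^0(X,L)[s]$. Put
\[
Z(f)=\{(s,x)\in\Aff^1\times X \mid f(s,x)=0,\ f'(s,x)\ne0\}.
\]
By the Jacobian criterion, the projection $Z(f)\to X$ is \'etale. Its fiber over $x$ is the set of simple roots of $f(\cdot,x)$.
\end{parag}

\begin{lemma}\label{count}
Let $m\ge1$.
\begin{enumerate}
\item The set of elements of $\pol D$ that have fewer than $m$ simple roots has dimension at most $m+D/2$.
\item Let $0\ne Q\in\pol\kappa$, $e\ge1$ and $\delta\ge0$. Let $B$ be the set of $G\in\kk[s]$ for which there exists $\ell\in\pol\delta$ such that $W(Q,G)=\ell^e$ and fewer than $m$ points $t$ satisfy $G(t)=0\ne\ell(t)$. Then $B\subseteq\pol{e\delta+\kappa+1}$ and
\[
\dim B\le \frac{e}{e+1}\,\delta+m+2\kappa+1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The nonzero polynomials of bounded degree with at most $j$ distinct roots form a set of dimension at most $j+1$. A nonzero polynomial as in (a) has at most $m-1+D/2$ distinct roots, so (a) follows.

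Consider $G$ and $\ell$ as in (b). If $\ell=0$ then $G\in\kk Q$, so assume that $\ell\ne0$. Then $G\ne0$. If $\deg G\ne\deg Q$ then $\deg W(Q,G)=\deg G+\deg Q-1$; hence $\deg G\le e\delta+\kappa+1$ in all cases. Let $t$ be a root of $G$ with $\ell(t)=0\ne Q(t)$. Since $(G/Q)'=\ell^e/Q^2$, the multiplicity of $t$ in $G$ is at least $e+1$. So the number of distinct roots of $G$ is at most
\[
(m-1)+\kappa+\frac{e\delta+\kappa+1}{e+1}\le\frac{e}{e+1}\,\delta+m+2\kappa . \qedhere
\]
\end{proof}

\begin{notation}
Let $q\in\kk[s]$ be squarefree of degree $\kappa\ge1$, and let $e\ge1$. Define the vector spaces
\[
V(q,e)=\{\ell\in\kk[s] \mid e\,q'(t)\ell'(t)=q''(t)\ell(t)\text{ for each root $t$ of $q$}\}
\]
and $V_\delta(q,e)=V(q,e)\cap\pol\delta$. Every multiple of $q^2$ belongs to $V(q,e)$.
\end{notation}

\begin{lemma}\label{residue}
\begin{enumerate}
\item If $\ell_1,\dots,\ell_e\in V(q,e)$, then there exists $N\in\kk[s]$ such that $W(q,N)=\ell_1\cdots\ell_e$. It is unique up to adding an element of $\kk q$.
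\item If $\delta\ge2\kappa$ then $\dim V_\delta(q,e)=\delta+1-\kappa$. Moreover, the values of an element of $V_\delta(q,e)$ at the roots of $q$ can be prescribed arbitrarily, and the elements of $V_\delta(q,e)$ have no common root.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=\ell_1\cdots\ell_e$ and let $t$ be a root of $q$. The residue of $h/q^2$ at $t$ is $(h'q'-hq'')(t)/q'(t)^3$. We have $\ell_i'(t)=\ell_i(t)q''(t)/(e\,q'(t))$ for all $i$, so this residue is zero. Thus $h/q^2$ has a rational primitive. Its finite poles are simple and are roots of $q$, so it has the form $N/q$. This proves (a). Part (b) follows from Hermite interpolation at the roots of $q$, together with $q^2\in V_\delta(q,e)$.
\end{proof}

\section{Grassmannians}\label{S2}

This section contains the two cases in which a general family of hypersurfaces already has the required properties. We write $\Gr(r,d)$ for the variety of $r$-dimensional subspaces of $\kk^d$.

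\begin{proposition}\label{grass}
If $d\ge3$ and $0<r<d$ then $\Gr(r,d)\in\Ecal$.
\end{proposition}

\begin{proof}
By duality we may assume that $r\le d-2$. Fix $m$, let $\delta$ be large, and let $F$ be a row vector in $\Pcal=(\pol\delta)^d$. Represent $U\in\Gr(r,d)$ by a $d\times r$ matrix $M$, and let $f(s,U)$ be the Wronskian of the $r$ polynomials in the row $FM$. This is a polynomial in $s$ whose coefficients are sections of the Pl\"ucker bundle. We show that, for general $F$, we have $Z(f)\cong\Aff^{r(d-r)}$ and each $f(\cdot,U)$ has at least $m$ simple roots. By \ref{marked}, this is enough.

Let $J(s)$ be the $(r+1)\times d$ matrix with rows $F,F',\dots,F^{(r)}$. For fixed $s$, the map $F\mapsto J(s)$ is linear and surjective, and the matrices of rank at most $r$ have codimension $d-r\ge2$. By Lemma~\ref{general}, for general $F$ the matrix $J(s)$ has rank $r+1$ for all $s$. As $\kk[s]$ is a principal ideal domain, $J$ consists of the first $r+1$ rows of some $g\in\GL_d(\kk[s])$. Let $p_1$ be the minor on rows $1,\dots,r$ and let $p_2$ be the minor on rows $1,\dots,r-1,r+1$. Then
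\[
f(s,U)=p_1(g(s)M),\qquad f'(s,U)=p_2(g(s)M).
\]
So the automorphism $(s,U)\mapsto(s,g(s)U)$ identifies $Z(f)$ with $\Aff^1\times\{p_1=0,\ p_2\ne0\}$. The set $\{p_2\ne0\}$ is a standard affine chart of $\Gr(r,d)$, and $p_1/p_2$ is one of its coordinates. Hence $Z(f)\cong\Aff^{r(d-r)}$.

Put $D=r(\delta+1-r)=\dim\Gr(r,\pol\delta)$. The Wronskian of $r$ independent elements of $\pol\delta$ is a nonzero element of $\pol D$. So it defines a morphism $\Gr(r,\pol\delta)\to\PP(\pol D)$. This morphism is finite, because the pullback of $\mathcal O(1)$ is the Pl\"ucker bundle (cf.\ \cite{EH}). By Lemma~\ref{count}(a), the subspaces whose Wronskian has fewer than $m$ simple roots form a set of codimension at least $D/2-m$. The dependent $r$-tuples have codimension $\delta+2-r$ in $(\pol\delta)^r$.

For fixed $U$, the linear map $F\mapsto FM$ is surjective. So the set of $F$ such that $f(\cdot,U)$ has fewer than $m$ simple roots has codimension at least $\min(D/2-m,\ \delta+2-r)$. This exceeds $r(d-r)$ when $\delta$ is large, and Lemma~\ref{general} applies.
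\end{proof}

\begin{example}
Here is an explicit \'etale surjection $\Aff^2\to\PP^2$, of degree $5$. Take $r=1$ and $F=(s,\ s^3+1,\ s^5+1)$. Two of the maximal minors of $J$ are $2s^3-1$ and $4s^5-1$. They are coprime, so $Z(f)\cong\Aff^2$.

It remains to see that every nonzero linear combination of the entries of $F$ has a simple root. This is clear in degrees $1$ and $3$. A monic quintic with no simple root and no term in $s^4$ has the form $(s-3t)^2(s+2t)^3$, and its coefficient of $s^2$ is $-10t^3$. If it is a combination of the entries of $F$ then $t=0$. But $s^5$ is not such a combination.
\end{example}

\begin{proposition}\label{A2P1}
$\Aff^2\times\PP^1\in\Ecal$.
\end{proposition}

\begin{proof}
Fix $m$ and let $\gamma=(\gamma_0,\gamma_1)\in(\pol\delta)^2$ be general, with $\delta$ large. For $(x,[y])\in\Aff^2\times\PP^1$ put
\[
f=y_0(\gamma_0(s)-x_0)+y_1(\gamma_1(s)-x_1).
\]
Since $\gamma_0'$ and $\gamma_1'$ are coprime, there are $c_0,c_1\in\kk[s]$ with $c_0\gamma_0'+c_1\gamma_1'=1$. On $Z(f)$ we normalize $y$ by $f'=1$. Then the formulas
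\[
y=(c_0+w\gamma_1',\ c_1-w\gamma_0'),\qquad x=\gamma(s)+z\,(-y_1,y_0)
\]
show that $Z(f)\cong\Aff^3$, with coordinates $(s,w,z)$.

For fixed $(x,[y])$, the affine map $\gamma\mapsto f$ is onto $\pol\delta$. By Lemma~\ref{count}(a), the set of $\gamma$ for which $f$ has fewer than $m$ simple roots has codimension at least $\delta/2+1-m$. We conclude by Lemma~\ref{general} and \ref{marked}.
\end{proof}

\section{Hirzebruch surfaces: the case $e\ge1$}\label{S3}

We first reduce the construction of an \'etale morphism $\Aff^2\to\FF_e$ to a Wronskian identity; this part is valid for all $e\ge0$. We then solve the identity for $e\ge1$, with enough parameters to control all fibers.

\begin{notation}
We view $\FF_e$ as the quotient of $(\kk^2\setminus\{0\})^2$ by the action
\[
(\lambda,\nu)\cdot(x_0,x_1;y_0,y_1)=(\lambda x_0,\lambda x_1;\ \nu y_0,\ \lambda^e\nu y_1)
\]
of $(\kk^*)^2$. Its points are written $[x;y_0:y_1]$, and the ruling is $[x;y_0:y_1]\mapsto[x]$. If $H\in\kk[s][x_0,x_1]$ and $x\in\kk^2$, we write $H_x=H(\cdot,x)\in\kk[s]$.
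\end{notation}

\begin{proposition}\label{criterion}
Let $Q,N\in\kk[s][x_0,x_1]$ be homogeneous in $x$ of degrees $j$ and $j+e$ respectively. Suppose that
\[
W(Q,N)=\ell^{\,2j+e},\qquad \ell=a\,x_0+b\,x_1,
\]
where $a,b\in\kk[s]$ are coprime. Let $\Sigma=\{(s,[x])\in\Aff^1\times\PP^1\mid \ell_x(s)\ne0\}$.
\begin{enumerate}
\item $\Sigma\cong\Aff^2$.
\item The formula $\Phi(s,[x])=[x;Q_x(s):N_x(s)]$ defines an \'etale morphism $\Phi:\Sigma\to\FF_e$.
\item The fiber of $\Phi$ over $[x;y_0:y_1]$ is in bijection with the set of roots of $y_0N_x-y_1Q_x$ at which $\ell_x$ does not vanish.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $c,d\in\kk[s]$ with $ad-bc=1$. Then $s$ and $(cx_0+dx_1)/\ell$ are coordinates on $\Sigma$, which gives (a).

The Wronskian does not vanish on $\Sigma$, so $Q$ and $N$ have no common zero there. By homogeneity, $\Phi$ is a well-defined morphism. It commutes with the projections to $\PP^1$, and both projections are smooth. On the fiber over $[x]$ it is the map $s\mapsto[Q_x(s):N_x(s)]$, whose differential is nonzero wherever $W(Q_x,N_x)\ne0$. This proves (b), and (c) is immediate.
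\end{proof}

\begin{example}
For $e=1$, take $Q=s$, $N=s^2x_1-x_0$ and $\ell=x_0+s^2x_1$. We obtain an \'etale morphism $\Aff^2\to\FF_1$ of degree $2$. It omits the curve $y_1^2+4x_0x_1y_0^2=0$. In the next proof, a dimension count shows that general solutions of large degree omit nothing.
\end{example}

\begin{theorem}\label{Fe}
Let $e,m\ge1$ and let $q\in\kk[s]$ be squarefree of degree $\kappa=m+1$. There exist coprime $a,b\in V(q,e)$ and a form $N$ of degree $e$ in $x$ such that
\begin{equation}\label{eqFe}
W(q,N)=(a\,x_0+b\,x_1)^e
\end{equation}
and such that the morphism $\Phi$ of Prop.~\ref{criterion}, with $Q=q$ and $j=0$, satisfies $\mu(\Phi)\ge m$. In particular, $\FF_e\in\Ecal$.
\end{theorem}

\begin{proof}
Let $\delta\ge2\kappa$, and write $V=V_\delta(q,e)$. Let $\Pcal$ be the set of triples $(a,b,N)$ satisfying \eqref{eqFe} with $a,b\in V$. Apply Lemma~\ref{residue}(a) to each coefficient of $(ax_0+bx_1)^e$. We see that $N$ exists for all $a,b\in V$, and that it is determined up to $e+1$ constants. After choosing a linear right inverse of $W(q,\cdot)$ on its image, we may therefore identify
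\[
\Pcal=V\times V\times\kk^{e+1}.
\]
By Lemma~\ref{residue}(b), for a general point of $\Pcal$ the polynomials $a,b$ are coprime and the points $[a(t):b(t)]$, for $t$ a root of $q$, are pairwise distinct.

\emph{Points with $y_0=0$.} The fiber over $[x;0:1]$ is the set of roots of $q$ at which $\ell_x\ne0$. By the last remark, it has at least $\kappa-1=m$ elements.

\emph{Points with $y_0\ne0$.} Fix $z=[x;1:y]$. To a point of $\Pcal$ we associate $G=N_x-yq$, which satisfies $W(q,G)=\ell_x^e$. Let $B_z\subseteq\Pcal$ be the set where $G$ has fewer than $m$ roots at which $\ell_x\ne0$.

The polynomial $G$ determines $\ell_x=x_0a+x_1b$ up to a root of unity. So the fibers of $(a,b,N)\mapsto G$ have dimension at most $\dim V+e+1$. By Lemma~\ref{count}(b), the codimension of $B_z$ in $\Pcal$ is at least
\[
\dim V-\Bigl(\frac{e}{e+1}\,\delta+m+2\kappa+1\Bigr)=\frac{\delta}{e+1}-m-3\kappa .
\]
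For large $\delta$ this exceeds $2$. By Lemma~\ref{general}, a general point of $\Pcal$ lies in no $B_z$, and Prop.~\ref{criterion}(c) gives $\mu(\Phi)\ge m$.
\end{proof}

\section{Hirzebruch surfaces: the case $e=0$}\label{S4}

\emph{Throughout this section, an integer $m\ge1$ is fixed.}

\medskip
The preceding construction does not apply to $\FF_0=\PP^1\times\PP^1$. We use Prop.~\ref{criterion} with $j=1$ instead, so that the moving curves are graphs of M\"obius transformations. The denominator $Q$ will be kept fixed, and it is supplied by the case $e=2$.

\begin{lemma}\label{pencil}
There exist a nonconstant squarefree $q\in\kk[s]$, an element $v\in V(q,2)$ prime to $q$, and $\gamma\in\kk[s]$ such that $W(q,\gamma)=v^2$ and every nonzero element of $\kk q+\kk\gamma$ has at least $m+1$ roots at which $v\ne0$. These roots are simple.
\end{lemma}

\begin{proof}
Apply Thm~\ref{Fe} with $e=2$ and with $m+1$ in place of $m$. Since $a$ and $b$ are coprime, we can choose $x$ such that $\ell_x$ vanishes at no root of $q$. Put $v=\ell_x$ and $\gamma=N_x$. The number of roots is given by Prop.~\ref{criterion}(c). A multiple root of a nonzero element of $\kk q+\kk\gamma$ is a root of $W(q,\gamma)=v^2$.
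\end{proof}

\begin{parag}\label{data}
Fix $q,v,\gamma$ as in Lemma~\ref{pencil}. Let $\kappa=\deg q$ and $\delta\ge2\kappa$, and write $V=V_\delta(q,2)$. Let $\Pcal$ be the set of triples $(u,\rho,\alpha)\in V\times\kk[s]^2$ such that
\[
W(q,\rho)=uv,\qquad W(q,\alpha)=u^2 .
\]
As before, Lemma~\ref{residue}(a) identifies $\Pcal$ with $V\times\kk^2$, in such a way that $\rho$ depends linearly on the coordinates. At each root of $q$ we have
\begin{equation}\label{atroots}
\gamma=-v^2/q',\qquad \rho=-uv/q',\qquad \alpha=-u^2/q'.
\end{equation}
So $q$ divides $\alpha\gamma-\rho^2$ and $v\rho-u\gamma$. We may thus define three linear forms in $x$, with coefficients in $\kk[s]$, by
\begin{gather*}
Q=q\,x_1-\gamma\,x_0,\\
N=\alpha\,x_1-\frac{\alpha\gamma-\rho^2}{q}\,x_0,\qquad
\ell=u\,x_1+\frac{v\rho-u\gamma}{q}\,x_0 .
\end{gather*}
\end{parag}

\begin{lemma}\label{identities}
We have $W(Q,N)=\ell^2$ and $W(Q,\rho)=v\ell$.
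\end{lemma}

\begin{proof}
Put $A=\alpha/q$, $R=\rho/q$, $T=Q/q$, $\hat u=u/q$ and $\hat v=v/q$. Then
\[
A'=\hat u^2,\qquad R'=\hat u\hat v,\qquad T'=-\hat v^2x_0 .
\]
From $qN=\alpha Q+\rho^2x_0$ and $q\ell=uQ+v\rho x_0$ we get
\[
\frac NQ=A+\frac{R^2x_0}{T},\qquad \frac{\ell}{Q}=\hat u+\frac{\hat vRx_0}{T}.
\]
Therefore
\begin{gather*}
\Bigl(\frac NQ\Bigr)'=\hat u^2+\frac{2\hat u\hat vRx_0}{T}+\frac{\hat v^2R^2x_0^2}{T^2}=\frac{\ell^2}{Q^2},\\
\Bigl(\frac\rho Q\Bigr)'=\Bigl(\frac RT\Bigr)'=\frac{\hat v}{T}\Bigl(\hat u+\frac{\hat vRx_0}{T}\Bigr)=\frac{v\ell}{Q^2}. \qedhere
\end{gather*}
\end{proof}

\begin{theorem}\label{F0}
If $\delta$ is large and $(u,\rho,\alpha)\in\Pcal$ is general, then $Q,N,\ell$ satisfy the hypothesis of Prop.~\ref{criterion} with $j=1$ and $e=0$, and $\mu(\Phi)\ge m$. Consequently $\FF_0\in\Ecal$.
\end{theorem}

\begin{proof}
A general $u\in V$ has no root in common with $qv$, by Lemma~\ref{residue}(b). For such a $u$, adding a general element of $\kk q$ to $\rho$ makes $\rho$ nonzero at all roots of $u$. Then the two coefficients of $\ell$ are coprime. By Lemma~\ref{identities}, Prop.~\ref{criterion} applies to a general point of $\Pcal$.

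\emph{Points with $y_0\ne0$.} Fix $z=[x;1:y]$ and put $G=N_x-yQ_x$. Then $W(Q_x,G)=\ell_x^2$. The polynomial $Q_x$ is nonzero, does not depend on the point of $\Pcal$, and has degree at most $\max(\kappa,\deg\gamma)$. Below, $c_1$ and $c_2$ denote constants that depend only on $q,v,\gamma,m$. We have $\deg\rho\le\delta+\deg v+\kappa+1$, and hence $\deg\ell_x\le\delta+c_1$.

We claim that the fibers of $(u,\rho,\alpha)\mapsto G$ have dimension at most $2$. Indeed, $G$ determines $\ell_x$ up to sign. The identity $W(Q_x,\rho)=v\ell_x$ then determines $\rho$ up to an element of $\kk Q_x$. Finally $\rho$ determines $u$, and $u$ determines $\alpha$ up to an element of $\kk q$.

By Lemma~\ref{count}(b), the set of points of $\Pcal$ for which $G$ has fewer than $m$ roots with $\ell_x\ne0$ has dimension at most $2\delta/3+c_2$. Since $\dim\Pcal=\delta+3-\kappa$, its codimension exceeds $2$ for large $\delta$. By Lemma~\ref{general}, for a general point of $\Pcal$ all fibers over points with $y_0\ne0$ have at least $m$ elements.

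\emph{Points with $y_0=0$.} Fix $x$, and let $\Lambda_x$ be the set of roots of $Q_x$ at which $v\ne0$. By Lemma~\ref{pencil}, these roots are simple and $|\Lambda_x|\ge m+1$. For $t\in\Lambda_x$, Lemma~\ref{identities} gives
\[
v(t)\,\ell_x(t)=-Q_x'(t)\,\rho(t).
\]
So $t$ belongs to the fiber over $[x;0:1]$ as soon as $\rho(t)\ne0$. It suffices to show that, for a general point of $\Pcal$ and for all $x$, the polynomial $\rho$ vanishes at no more than one point of $\Lambda_x$. By Lemma~\ref{general} with $Y=\PP^1$, it is enough to check that, for distinct $t_1,t_2\in\Lambda_x$, the linear map
\[
\Pcal\to\kk^2,\qquad (u,\rho,\alpha)\mapsto(\rho(t_1),\rho(t_2))
\]
is surjective.

If $x_0=0$ then $t_1,t_2$ are roots of $q$, and surjectivity follows from \eqref{atroots} and Lemma~\ref{residue}(b). Assume that $x_0\ne0$. Then $q(t_i)\ne0$, since otherwise $\gamma(t_i)=0$ and hence $v(t_i)=0$. For $h\in\pol1$ we have
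\[
W(q,\,q^2v^2h)=v\cdot q^2\,(q'vh+2qv'h+qvh').
\]
The factor following $v$ is a multiple of $q^2$, so it belongs to $V$ when $\delta$ is large. Thus $\rho=q^2v^2h$ occurs in $\Pcal$ for all $h\in\pol1$. These polynomials take arbitrary values at $t_1$ and $t_2$.
\end{proof}

\section{Blowing up a point}\label{S5}

\emph{In this section, $X$ is a smooth variety of dimension $n\ge2$, $p$ is a point of $X$, and $\Phi:\Aff^n\to X$ is a surjective \'etale morphism.}

\medskip
Let $S=\Phi^{-1}(p)$. The blow-up of $\Aff^n$ along $S$ is \'etale over $\Bl_pX$, but it is not an affine space. It becomes one when we delete a suitable hypersurface through each point of $S$. The number of deleted hypersurfaces is $|S|$, which may be comparable to the degree of $\Phi$. The next lemma shows that they can nevertheless be placed so that each fiber loses only a bounded number of points.

\begin{lemma}\label{coordinate}
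There is a system of coordinates $(\xi,\eta_2,\dots,\eta_n)$ on $\Aff^n$ such that the following hold, where $H=\xi^{-1}(\xi(S))$.
\begin{enumerate}
\item $\xi$ is injective on $S$.
\item No point of $\PP(T_pX)$ belongs to the hyperplane $d\Phi_\sigma(\ker d\xi_\sigma)$ for $n$ distinct points $\sigma\in S$.
\item For each $z\in X\setminus\{p\}$, we have $|\Phi^{-1}(z)\cap H|<3^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a linear change of the coordinates $x_1,\dots,x_n$, the projection $\pi=(x_2,\dots,x_n)$ is injective on $S$. Put $c=3^n$. Let $\Pcal$ be the space of polynomials of degree at most $\delta$ on $\Aff^{n-1}$. We take $\delta$ so large that values at any $2c$ distinct points can be prescribed arbitrarily, and likewise values and differentials at the points of $\pi(S)$. For $P\in\Pcal$ put
\[
\xi_P=x_1-P\circ\pi .
\]
Then $(\xi_P,\pi)$ is a system of coordinates on $\Aff^n$. We show that a general $P$ has the required properties.

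This is clear for (a). As $P$ varies, the hyperplanes $\ker(d\xi_P)_\sigma$, for $\sigma\in S$, range independently over dense open sets of hyperplanes. So their images in $T_pX$ are in general position for general $P$, which gives (b).

For (c), let $T$ be the set of $c$-tuples $(\tau_1,\dots,\tau_c)$ of distinct points of $\Aff^n\setminus S$ that have the same image in $X$. As $\Phi$ is quasi-finite, $\dim T\le n$. For $(\tau_i)\in T$ and $(\sigma_i)\in S^c$, consider the system
\begin{equation}\label{system}
\xi_P(\tau_i)=\xi_P(\sigma_i),\qquad i=1,\dots,c,
\end{equation}
of affine linear equations in $P$. We claim that its solution set is empty or has codimension at least $n+1$.

Suppose that $P$ is a solution. Up to sign, the linear part of the $i$-th equation is
\[
\lambda_i=\ev_{\pi(\tau_i)}-\ev_{\pi(\sigma_i)} .
\]
If $\pi(\tau_i)=\pi(\sigma_i)$ then \eqref{system} gives $\tau_i=\sigma_i$, which is excluded. Moreover, the ordered pair $(\pi(\tau_i),\pi(\sigma_i))$ determines $\sigma_i$, because $\pi$ is injective on $S$. It then determines $\tau_i$ by \eqref{system}. So these $c$ pairs are distinct.

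The evaluation functionals at the (at most $2c$) points involved are linearly independent. In the basis that they form, the $\lambda_i$ are therefore $3^n$ distinct nonzero vectors with entries in $\{-1,0,1\}$. A subspace of dimension $r$ projects injectively onto some $r$ coordinates, so it contains at most $3^r-1$ such vectors. Hence the $\lambda_i$ span a space of dimension at least $n+1$, as claimed.

Apply Lemma~\ref{general} to each irreducible component of $T\times S^c$. We find that a general $P$ satisfies none of the systems \eqref{system}. This is (c).
\end{proof}

\begin{theorem}\label{blowup}
There exists an \'etale morphism $\Psi:\Aff^n\to\Bl_pX$ such that $\mu(\Psi)\ge\mu(\Phi)-3^n$.
\end{theorem}

\begin{proof}
Since $\Phi$ is \'etale, the scheme $\Phi^{-1}(p)$ is reduced. Blowing up commutes with flat base change, so
\[
\Bl_S\Aff^n=\Aff^n\times_X\Bl_pX .
\]
The projection $\widetilde\Phi:\Bl_S\Aff^n\to\Bl_pX$ is therefore \'etale. For each $\sigma\in S$, it maps the exceptional divisor $\PP(T_\sigma\Aff^n)$ isomorphically onto $\PP(T_pX)$, by means of $d\Phi_\sigma$.

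Choose coordinates as in Lemma~\ref{coordinate}. Put $g(\xi)=\prod_{\sigma\in S}(\xi-\xi(\sigma))$. By part (a) of that lemma, there are polynomials $r_i(\xi)$ such that $r_i(\xi(\sigma))=\eta_i(\sigma)$ for all $\sigma\in S$. The ideal of $S$ is
\[
\bigl(g(\xi),\ \eta_2-r_2(\xi),\ \dots,\ \eta_n-r_n(\xi)\bigr).
\]
The chart of $\Bl_S\Aff^n$ on which $g(\xi)$ generates this ideal is
\[
U=\operatorname{Spec}\kk\Bigl[\xi,\ \frac{\eta_2-r_2(\xi)}{g(\xi)},\ \dots,\ \frac{\eta_n-r_n(\xi)}{g(\xi)}\Bigr]\cong\Aff^n .
\]
It is the complement of the strict transform of $H=\{g(\xi)=0\}$. Let $\Psi=\widetilde\Phi|_U$.

For $z\in X\setminus\{p\}$, the fiber of $\Psi$ over $z$ is $\Phi^{-1}(z)\setminus H$. By Lemma~\ref{coordinate}(c), it has more than $\mu(\Phi)-3^n$ points. A point of $\PP(T_pX)$ has one preimage under $\widetilde\Phi$ above each $\sigma\in S$. That preimage lies in $U$ unless it belongs to $\PP(\ker d\xi_\sigma)$. By Lemma~\ref{coordinate}(b), at least $|S|-(n-1)\ge\mu(\Phi)-3^n$ of these preimages lie in $U$.
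\end{proof}

\section{Rational surfaces and bundles}\label{S6}

We use two classical theorems on smooth projective surfaces over $\kk$; see \cite[Chap.~12 and 13]{Ba}. A rational surface is obtained from $\PP^2$ or from some $\FF_e$ ($e\ge0$) by a finite sequence of point blow-ups. A unirational surface is rational.

\begin{proof}[Proof of Thm~\ref{A}]
We have $\PP^2\in\Ecal$ by Prop.~\ref{grass}, and $\FF_e\in\Ecal$ for all $e\ge0$ by Thms~\ref{Fe} and~\ref{F0}. By Thm~\ref{blowup}, the class $\Ecal$ is closed under point blow-ups. So (a) implies (c). Clearly (c) implies (b). If (b) holds then $X$ is unirational, and (a) follows.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{B}]
A smooth complete surface is projective. If it is algebraically subelliptic, it is the image of a morphism from $\CC^2$ by \cite[Thm~1.6]{Fo}. So it is rational, and Thm~\ref{A} applies. An \'etale morphism of complex varieties is locally biholomorphic, and its fibers have bounded cardinality.
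\end{proof}

\begin{proof}[Proof of Thm~\ref{C}]
Part (a) is Prop.~\ref{grass}. Part (b) is obtained by taking the product of two morphisms, and (c) follows from Thm~\ref{blowup}.

For (d), let $Y\to X$ be a Grassmann bundle of a vector bundle $E$, with fiber $\Gamma$ of positive dimension, and let $n=\dim X\ge2$. Choose a surjective \'etale morphism $\Phi:\Aff^n\to X$. Every vector bundle on $\Aff^n$ is trivial, by the Quillen--Suslin theorem \cite{Qu}. In particular $\Phi^*E$ is trivial, and base change gives a surjective \'etale morphism $\Aff^n\times\Gamma\to Y$. So it suffices to see that $\Aff^n\times\Gamma\in\Ecal$. If $\dim\Gamma\ge2$, this follows from (a). If $\Gamma=\PP^1$, it follows from Prop.~\ref{A2P1}, because $\Aff^n\times\PP^1=\Aff^{n-2}\times(\Aff^2\times\PP^1)$.

Finally, a flag variety of $\GL_d$ with $d\ge3$ is a tower of Grassmann bundles over a Grassmannian of dimension at least $2$. A Bott tower of dimension at least $2$ is a tower of projectivized rank two bundles over a Hirzebruch surface. So these varieties belong to $\Ecal$, and by (c) so do their iterated point blow-ups.
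\end{proof}

\end{document}
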